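# MULTI-JET MATRIX ELEMENTS IN POLYNOMIAL MEMORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recursive evaluation of colour-dressed QCD tree amplitudes with $n$ outgoing partons stores about $2^n$ currents. We show that this storage can be avoided at every non-singular point of massless phase space, with a cost polynomial in the number of digits requested. For a fixed number of quark lines, an amplitude takes time $2^n\,\mathrm{poly}$ and polynomial memory. For any number $m$ of quark lines, it takes time $2^{n+o(n)}$ and memory $2^m\,\mathrm{poly}$. The full $SU(3)$ colour sum for gluons takes time $12^{n+o(n)}$ and polynomial memory.

## 1 Introduction

Predictions for many-jet final states at hadron colliders rest on tree-level matrix elements with many partons. The standard tool is the off-shell recursion [1] in its colour-dressed form [2,3]. Draggiotis, Kleiss and Papadopoulos [4] applied it to all QCD processes, sampling colour, helicity and flavour as continuous vectors. One amplitude then takes about $3^n$ operations and $2^n$ stored currents.

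We ask how far both figures can be lowered. We want the answer to $B$ binary places, at a cost polynomial in $B$ and in the length of the input. No cuts are imposed, so partons may be arbitrarily soft or collinear. Four difficulties stand in the way.

1. Identical quarks bring Fermi signs. For gluons, fast subset convolution [5] lowers $3^n$ to $2^n$, but it needs commuting variables. Its signed version [6] costs $2^{\omega m}$ for $2m$ fermions, where $\omega$ is the exponent of matrix multiplication. This equals $2^{2m}$ only if $\omega=2$.

2. Complete colour sums need large tables. The multiplet recursion [7] takes $O(17^n)$ operations, and the symmetric-group Fourier method [8] takes factorially many. At eleven gluons, ref. [8] reports 3.96 GiB for the former and 398 MiB for the fastest version of the latter. Both figures are about nine times those for ten gluons.

3. The recursion keeps one current for each subset of legs, and so does subset convolution. The familiar alternative is to run through diagrams or colour orderings, at factorial cost.

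4. There are about $2^n$ different denominators, of widely varying sizes. They are the reason why a current must remember its subset. One could record its momentum on a grid instead, in the spirit of [9], but the grid would be exponentially large in the number of digits.

We treat them from last to first.

**(4)** The virtuality of every internal line is fixed, within a factor $O(n^4)$, by the names of two external legs. These names obey local rules at the vertices. Each propagator can then be replaced by a polynomial, and only polynomially many moments of the currents are needed. This is the main new step. It uses the exchange property of tree metrics, known from valuated matroids [10].

**(3)** Once the currents have forgotten their subsets, a leg may be used twice. We remove such terms by inclusion–exclusion, following Ryser's formula for the permanent [11] and Nederlof's algorithm for Steiner trees [12].

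**(2)** We combine this subtraction with the colour sum, and balance the work between the amplitude and its conjugate. The balancing idea comes from depth-two linear circuits [13].

**(1)** We write the Fermi sign as a supertrace [14] and apply one fermion operator at a time. That one-at-a-time multiplication is cheap in an exterior algebra is known from [15]. The halving argument we use is a form of depth reduction [16].

Zhang [17] has shown that exact algebraic evaluation of gluon amplitudes contains the permanent. He also gives a polynomial-time approximation for MHV helicities at strongly ordered angles. Our algorithms take exponential time, but cover all helicities, all parton species and all angles.

The results are asymptotic. The polynomial factors have high degree, and we claim no gain at present collider multiplicities. We report no numerical work.

## 2 The algorithm

### 2.1 The scattering amplitude

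Consider $a\,b\to 1\dots n$, with $n\ge2$, in massless QCD with a fixed number of flavours and unit coupling. There are $n_g$ outgoing gluons, and $2m$ of the $n+2$ legs are fermions. Thus $n_g+2m\le n+2$.

We write $p^\pm=E\pm p_z$, so that $p^2=p^+p^- -|p_\perp|^2$. The beams have $p_a^-=p_b^+=0$. All momenta are real and null, have positive energy, and obey momentum conservation. Our only restriction is that no two of them are parallel.

Each leg carries an arbitrary wave function $w_i$ in spin, colour and flavour space. This includes the random superpositions of [4]. Momenta and wave functions are given by rational numbers; irrational constants are treated in Appendix B. At fixed wave functions the amplitude is homogeneous in the momenta, so we may rescale them to integers.

Let $N$ be the length of the input plus $B$. Time is counted in bit operations and memory in bits.

As in [4], we work in the Feynman gauge and use an auxiliary tensor field to make all vertices cubic. Its constant propagator is written as $P^2/P^2$. A vertex times the numerator of the next propagator is then a polynomial of degree at most two in the momenta.

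We attach a variable $t_i$ to each leg, as in the perturbiner method [18]. These variables commute for gluons and anticommute for fermions, which generates the Fermi signs. For an incoming gluon we put $t=1$.

For a set $S$ of outgoing legs, let $P_S=\sum_{i\in S}p_i$ and $q_S=p_a-P_S$. The Dyson–Schwinger recursion starts from $J(\{i\})=t_iw_i$ and $I(\emptyset)=t_aw_a$, and reads

$$J(S)=\frac1{P_S^2}\sum V(P_{S_1},P_{S_2})\,[J(S_1),J(S_2)],\tag{1}$$

$$I(S)=\frac1{q_S^2}\sum U(P_{S_1},P_{S_2})\,[I(S_1),J(S_2)].\tag{2}$$

The sums run over splittings of $S$ into disjoint sets $S_1,S_2$, with every argument of $J$ non-empty. The bilinear maps $V$ and $U$ hold the vertices and numerators.

Equation (2) is used for non-empty proper subsets $S$. For the full set we omit the propagator and contract with $w_bt_b$. We call this last vertex $U_b$. The result is the amplitude $\mathcal M$ times the product of all the $t_i$.

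The path from $a$ to $b$ in a diagram will be called its *spine*, and the subtrees off this path its *branches*. Internal branch lines have denominators $P_S^2$, and internal spine lines have denominators $q_S^2$.

### 2.2 The scale of a propagator

We first show that a short label determines the size of each denominator.

**Branch lines.** Write $p_i=E_i(1,\hat n_i)$, so that

$$s_{ij}=2p_i\cdot p_j=E_iE_j|\hat n_i-\hat n_j|^2 .$$

Consider all chains of outgoing directions leading from $\hat n_i$ to $\hat n_j$. Let $u_{ij}$ be the smallest possible length of the longest step in such a chain, with $u_{ii}=0$. This is the single-linkage distance, and $u_{ij}^2$ is rational and computable in polynomial time.

Joining two chains gives the first property below, and the triangle inequality gives the second:

$$u_{ij}\le\max(u_{ik},u_{kj}),\qquad u_{ij}\le|\hat n_i-\hat n_j|\le n\,u_{ij}.$$

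Define $\tau_{ij}=E_iE_ju_{ij}^2$. Then $\tau_{ij}\le s_{ij}\le n^2\tau_{ij}$. Appendix C proves the exchange inequality

$$\tau_{ij}\tau_{kl}\le\max(\tau_{ik}\tau_{jl},\ \tau_{il}\tau_{jk}).\tag{3}$$

A *core* of $S$ is a pair $\Lambda\subseteq S$ on which $\tau$ is largest. A one-element set is its own core. Since $P_S^2$ is the sum of $s_{ij}$ over the pairs in $S$, for $|S|\ge2$ we have

$$\tau_\Lambda\le P_S^2\le n^4\tau_\Lambda .\tag{4}$$

Cores can be merged without knowing the sets they came from. Let $\Lambda=\{i,j\}$ be a core of $S$, let $k\in S$, and let $l$ be any outgoing leg. Because $\tau_{ik},\tau_{jk}\le\tau_{ij}$ and $\tau_{ij}>0$, Eq. (3) gives

$$\tau_{kl}\le\max_{i'\in\Lambda}\tau_{i'l}.$$

The same bound is trivial when $S$ has one element.

Now take disjoint sets $S_1,S_2$ with cores $\Lambda_1,\Lambda_2$. Applying the bound twice shows that any pair with one leg in each set is dominated by a pair with one leg in each core. A pair inside $S_1$ or $S_2$ is dominated by the corresponding core. Hence **the pair in $\Lambda_1\cup\Lambda_2$ with the largest $\tau$ is a core of $S_1\cup S_2$.**

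**Spine lines.** Momentum conservation gives

$$-q_S^2=xy+|P_{S\perp}|^2,\qquad x=\sum_{i\notin S}p_i^+,\qquad y=\sum_{i\in S}p_i^-.$$

Let $k$ be the outgoing leg outside $S$ with the largest $p^+$, and $l$ the leg inside $S$ with the largest $p^-$. Put $\mu^2=p_k^+p_l^->0$. Then $\mu^2\le xy\le n^2\mu^2$.

The transverse term can suffer large cancellations, but $k$ and $l$ control it too. Every leg with $p_i^+>p_k^+$ belongs to $S$. Let $Q_k$ be the total transverse momentum of these legs; it depends only on $k$. Every other leg of $S$ has $|p_{i\perp}|^2=p_i^+p_i^-\le\mu^2$. Therefore

$$|P_{S\perp}-Q_k|\le n\mu .$$

Set $\rho_{kl}=\mu^2+|Q_k|^2$. It follows that

$$-q_S^2\le 3n^2\mu^2+2|Q_k|^2,\qquad \rho_{kl}\le(1+2n^2)\mu^2+2|P_{S\perp}|^2,$$

and hence

$$\frac{\rho_{kl}}{3n^2}\le -q_S^2\le 3n^2\rho_{kl}.\tag{5}$$

**Labels.** We break all ties by a fixed ordering. Let $i\vee_\pm j$ denote whichever of the two legs has the larger $p^\pm$.

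A branch line gets the label $\lambda=(\Lambda,k,l)$, consisting of a core and the legs of the branch with the largest $p^+$ and $p^-$. An outgoing leg has $\lambda_i=(\{i\},i,i)$. At a branch vertex the labels combine as

$$\lambda_1\circ\lambda_2=\big(\text{best pair in }\Lambda_1\cup\Lambda_2,\ \ k_1\vee_+k_2,\ \ l_1\vee_-l_2\big).$$

A spine line gets the label $(k,l)$ used in Eq. (5). Suppose that a branch $(\Lambda_2,k_2,l_2)$ meets the spine between $(k_1,l_1)$, on the side of $a$, and $(k,l)$, on the side of $b$. The rule at this vertex is

$$k_1=k\vee_+k_2,\qquad l=l_1\vee_-l_2.\tag{6}$$

The line $a$ has $l=*$ and the line $b$ has $k=*$, where $*$ loses every comparison.

Each diagram has exactly one labelling that obeys these rules. The branch labels are determined from the leaves, the $l$'s from $a$, and the $k$'s from $b$. There are $O(n^4)$ labels in all.

For an internal line with label $\lambda$, let $\sigma_\lambda$ be the least power of two that is at least the upper bound in Eq. (4) or (5). Its denominator $X$ then satisfies

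$$\sigma_\lambda/K\le|X|\le\sigma_\lambda,\qquad K=18n^4,\tag{7}$$

whatever hierarchies are present in the event.

### 2.3 A recursion for moments

We replace each factor $1/X$ by the polynomial

$$R_\lambda(X)=\pm\frac1{\sigma_\lambda}\sum_{j=0}^{D-1}\Big(1\mp\frac X{\sigma_\lambda}\Big)^j=\frac{1-(1-|X|/\sigma_\lambda)^D}{X}.$$

The upper signs apply on branches and the lower signs on the spine. The last equality holds when $X$ has the sign proper to its line. Call the modified amplitude $\widetilde{\mathcal M}$.

A diagram has $n-1$ internal lines. By Eq. (7), the replacement multiplies it by a number between $1-ne^{-D/K}$ and $1$. The absolute values of all diagrams sum to at most $2^C$, with $C$ polynomial in the input length (Appendix B). Choosing $D=K(B+C+n)$ gives

$$|\widetilde{\mathcal M}-\mathcal M|\le 2^{-B}.\tag{8}$$

All dependence on momenta is now polynomial. We may therefore add up all branches with the same label and keep only their moments.

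For a polynomial $h$ on momentum space, we define $\mathcal J_{r\varphi\lambda}[h]$. It sums the branches with $r$ ends, $\varphi$ of them fermions, and with label $\lambda$. Each branch is weighted by $h$ of its total momentum. The initial values are

$$\mathcal J_{1\varphi_i\lambda_i}[h]=t_iw_i\,h(p_i),$$

where $\varphi_i$ is 1 for a fermion and 0 for a gluon. Equation (1) becomes

$$\mathcal J_{r\varphi\lambda}[h]=\sum\mathcal J_{r_1\varphi_1\lambda_1}\otimes\mathcal J_{r_2\varphi_2\lambda_2}\Big[h(P_1+P_2)\,R_\lambda\big((P_1+P_2)^2\big)\,V(P_1,P_2)\Big].\tag{9}$$

The sum runs over $r_1+r_2=r$, $\varphi_1+\varphi_2=\varphi$ and $\lambda_1\circ\lambda_2=\lambda$. Terms with overlapping cores are dropped. To evaluate a term, we expand the bracket as $\sum V_{\alpha\beta}P_1^\alpha P_2^\beta$ and form

$$\sum_{\alpha,\beta} V_{\alpha\beta}\big[\mathcal J_{r_1\varphi_1\lambda_1}[P^\alpha],\ \mathcal J_{r_2\varphi_2\lambda_2}[P^\beta]\big].$$

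The spine is treated in the same way. Appendix A gives its equations and shows that monomials of degree at most $2nD$ suffice. Since momentum space has four dimensions, the whole system has only $Z=N^{O(1)}$ unknowns.

The output $F$ of this system is a polynomial in the $t_i$. Each of its terms is a labelled diagram with $n$ outgoing ends and $2m$ fermion factors in all. Nothing prevents a leg from occupying several ends. However, each diagram that uses every leg once has a unique labelling, and so appears with the same weight as in $\widetilde{\mathcal M}$.

Let $G$ be the coefficient in $F$ of the product of all $2m$ anticommuting variables. It is homogeneous of degree $n_g$ in the $n_g$ gluon variables. The coefficient of their product in $G$ is $\widetilde{\mathcal M}$, so

$$\widetilde{\mathcal M}=\sum_{t\in\{0,1\}^{n_g}}(-1)^{\,n_g-\sum_it_i}\,G(t).\tag{10}$$

Indeed, the alternating sum removes every monomial that misses a variable. A monomial of degree $n_g$ that misses none contains each exactly once.

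For a purely gluonic process, $G(t)$ is obtained by running the moment system once, with numbers for the $t_i$. The terms of Eq. (10) are computed one after another in the same memory.

### 2.4 Colour and helicity

Give each outgoing gluon $d$ states $w_{i1},\dots,w_{id}$. We take $d=8$ for the colour sum and $d=16$ for the sum over colour and helicity. We want

$$W=\sum_{c_1,\dots,c_{n_g}}|\mathcal M(c_1,\dots,c_{n_g})|^2 .$$

Using Eq. (10) for each term would take $(2d)^{n_g}$ evaluations of $G$. We can do better without storing them.

Replace $t_iw_i$ by $\sum_cz_{ic}w_{ic}$. The amplitudes $\widetilde{\mathcal M}(c_1,\dots,c_{n_g})$ are then the coefficients of the part of $G(z)$ that is linear in each vector $z_i$.

Divide the gluons into $\nu$ groups of at most $\ell=\lceil n_g/\nu\rceil$ members. Let $G^\flat$ be the part of $G$ whose degree in each group equals the size of that group. It contains all the wanted coefficients. One value of $G^\flat$ follows from $(n_g+1)^\nu$ values of $G$, by scaling each group with $0,1,\dots,n_g$ and interpolating.

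Let $e_1,\dots,e_d$ be the unit vectors and $e$ their sum. For polynomials $u,v$ in the variables of one gluon, define

$$\beta(u,v)=\sum_{c=1}^du(e_c)v(e_c)-u(e)v(0)-u(0)\Big(\sum_{c=1}^dv(e_c)-v(0)\Big).\tag{11}$$

Substitution shows three properties:

- $\beta(u,v)=0$ for every $v$ if $u$ is constant.
- $\beta(u,v)=0$ if $u$ is a linear form and $v$ is constant.
- $\beta(u,v)=\sum_cu(e_c)v(e_c)$ if both are linear forms.

Apply $\beta$ to every gluon of one group, on two monomials whose degree equals the size of the group. By the first property, the result vanishes unless the left monomial involves every gluon. That monomial is then linear in each. By the second property, the same must hold for the right monomial. The third property now gives exactly the sum over states.

The mirror form $\beta'(u,v)=\beta(v,u)$ gives the same result on that group. Consequently $\widetilde W=\sum|\widetilde{\mathcal M}|^2$ is obtained by applying these forms to $G^\flat$ and its complex conjugate. On each group we may use either $\beta$ or $\beta'$.

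Equation (11) is a sum of $d+2$ products of a left factor and a right factor. In $d+1$ of them, each factor uses one point. In the last, which we call *long*, the right factor uses $d+1$ points. In $\beta'$ the long factor is on the left.

We expand the groups in turn, depth first. A completed term with $j_L$ long factors on the left and $j_R$ on the right is a product of two separate sums. It needs

$$(d+1)^{j_L}+(d+1)^{j_R}$$

values of $G^\flat$.

Before expanding a group, we choose $\beta$ if $j_R\le j_L$ so far, and $\beta'$ otherwise. The choice may differ between terms because the two forms agree on the group. This rule keeps $|j_L-j_R|\le\ell$.

There are $\binom{n_g}{j}(d+1)^{n_g-j}$ terms with $j_L+j_R=j$. The total number of values of $G^\flat$ is therefore at most

$$2\sum_j\binom{n_g}{j}(d+1)^{n_g-j}(d+1)^{(j+\ell)/2}=2(d+1)^{\ell/2}\Big(d+1+\sqrt{d+1}\Big)^{n_g}.\tag{12}$$

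Take $\nu=\lceil\sqrt{n_g/\log_2(n_g+2)}\,\rceil$. Then both $(n_g+1)^\nu$ and $(d+1)^{\ell/2}$ are $2^{O(\sqrt{n\log n})}$. Apart from the memory used to evaluate $G$, we keep only loop counters and running sums.

### 2.5 The Fermi sign

It remains to evaluate $G$ when $m>0$. Call the anticommuting variables $\theta_1,\dots,\theta_{2m}$.

Every unknown in the moment system has a definite degree $\varphi$ in them. In each product, we move the factor of smaller degree to the left, inserting the sign $(-1)^{\varphi_1\varphi_2}$ if an exchange is needed. This leaves $F$ unchanged. With these orders fixed, $F$ is a combination of words of length $2m$.

Take $m$ fermionic oscillators on a space of dimension $2^m$, and substitute

$$\theta_{2j-1}\to c_j,\qquad\theta_{2j}\to c_j^\dagger .$$

Let $\mathrm{Str}$ be the trace weighted by $-1$ for each occupied mode. We claim that

$$G=\mathrm{Str}\,F.\tag{13}$$

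To see this, take a word and group its letters by mode. Letters of different modes anticommute, so this produces the same sign as for the $\theta$'s. The supertrace vanishes if a mode has an odd number of letters. Otherwise it factorizes over the modes.

For one mode, $\mathrm{Str}\,1=0$, so each mode must have at least two letters. As the length is $2m$, each has exactly two. Finally,

$$\mathrm{Str}(cc^\dagger)=1,\qquad\mathrm{Str}(c^\dagger c)=-1,\qquad c^2=c^{\dagger2}=0 .$$

These are the coefficients of $\theta_1\theta_2$ in the corresponding Grassmann words, which proves Eq. (13).

We never form the matrices. Instead we use a procedure $\mathrm{Apply}(k,v)$, which computes $xv$ for every unknown $x$ of degree at most $k$. It visits the unknowns in the order of the recursion and stores the resulting vectors.

- Unknowns of degree zero are numbers and are computed beforehand.
- Initial values of degree one are multiples of a single oscillator operator.
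- For a product $x_1x_2$, the vector $x_2v$ is already stored, and $x_1$ has degree at most $k/2$. If $x_1$ is a number, we multiply by it. Otherwise we call $\mathrm{Apply}(\lfloor k/2\rfloor,x_2v)$ and read off $x_1x_2v$.

The system contains $O(Z^3)$ products, so the running time obeys

$$T(k)\le O(Z^3)\,\big(T(\lfloor k/2\rfloor)+2^mN^{O(1)}\big).$$

Calls are nested to depth $O(\log(m+2))$, and each level stores $O(Z)$ vectors. We compute the supertrace by applying $F$ to the $2^m$ basis vectors in turn. One value of $G$ thus takes

$$\text{time }4^mN^{O(\log(m+2))}\quad\text{and}\quad\text{memory }2^mN^{O(1)}.\tag{14}$$

## 3 The cost of a multi-jet matrix element

The preceding steps give the following result.

**Theorem.** *Consider any process and phase-space point as in Section 2.1. There are deterministic algorithms, using memory $2^mN^{O(1)}$, that compute with absolute error at most $2^{-B}$:*

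*(i) the amplitude $\mathcal M$, for arbitrary external wave functions, in time*

$$2^{\,n_g+2m}\,N^{O(\log(m+2))};$$

*(ii) the sum $W$ over a fixed number $d$ of states of every outgoing gluon, in time*

$$\Big(d+1+\sqrt{d+1}\Big)^{n_g}\,4^m\,2^{O(\sqrt{n\log n})}\,N^{O(\log(m+2))}.$$

*Proof.* Part (i) follows from Eqs. (8), (10) and (14).

For part (ii), use Eq. (8) with $B'$ in place of $B$. Both $|\mathcal M|$ and $|\widetilde{\mathcal M}|$ are at most $2^C$, so

$$|\widetilde W-W|\le d^{\,n_g}2^{C+1-B'}.$$

It suffices to take $B'=B+C+1+\lceil n_g\log_2d\rceil$. The cost follows from Eqs. (12) and (14).

Appendix B shows that all the arithmetic can be done exactly, with numbers of $N^{O(1)}$ bits. ∎

**Amplitudes.** For a fixed number of quark lines, the time is $2^nN^{O(1)}$ and the memory is polynomial. For any number of lines, and $N$ polynomial in $n$, the time is $2^{n+O(\log^2n)}$. The memory then never exceeds $2^{n/2}$ times a polynomial.

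**Sums over states.** For gluons, the base in part (ii) is $12$ for the colour sum. It is $17+\sqrt{17}<21.13$ for the sum over colours and helicities. The states of the beams and of the quarks, including flavour, are summed in outer loops. This multiplies the time by the number of such states and adds only counters to the memory.

**Relative accuracy.** For the gluon process summed over all colours and helicities, keep only the MHV terms whose outgoing colours are diagonal. Their closed form, Eq. (7) of [17], gives

$$W\ge \kappa^n s^2\prod_i|p_{i\perp}|^{-2},$$

where $s=2p_a\cdot p_b$ and $\kappa>0$ is a normalization constant. This is at least $2^{-\mathrm{poly}}$ in the input length. The same bounds therefore hold for relative error $2^{-B}$, at every allowed point.

**Comparison.** Table 1 lists the growth with $n$, omitting subexponential factors in time and polynomial factors in memory.

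| Quantity | Method | Time | Memory |
|---|---|---|---|
| Any amplitude | Recursion of [4] | $3^n$ | $2^n$ |
| Gluon amplitude | Recursion combined with [5] | $2^n$ | $2^n$ |
| Gluon amplitude | **This work** | $2^n$ | **polynomial** |
| Amplitude, $m$ quark lines | Recursion combined with [5,6] | $2^{n_g+\omega m}$ | $2^n$ |
| Amplitude, $m$ quark lines | **This work** | $2^{n_g+2m}$ | $2^m$ |
| Gluon colour sum | Fourier method [8] | factorial | factorial |
| Gluon colour sum | Multiplet recursion [7] | $17^n$ | exponential |
| Gluon colour sum | **This work** | $12^n$ | **polynomial** |

**Table 1.** The earlier methods are exact in field arithmetic. Ours have error $2^{-B}$ for any prescribed $B$.

The two combined rows are direct applications of the cited algorithms, and we do not claim them as new. Likewise, with exponential memory one can tabulate $G$ at $(d+1)^{n_g}$ points and perform the subtraction (10) one leg at a time, which is faster than part (ii). For gluons, the advance is thus the removal of exponential memory. When a finite fraction of the legs are quarks, the time exponent also improves on the combined method, unless $\omega=2$.

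## 4 Summary

The denominators of a massless $2\to n$ tree diagram are fixed, within a polynomial factor, by labels that obey local rules. This lets us replace the exponentially many Dyson–Schwinger currents by polynomially many moments, uniformly over phase space. To any prescribed precision, we obtain:

- amplitudes with a fixed number of quark lines in time $2^n\,\mathrm{poly}$ and polynomial memory;
- amplitudes with any number $m$ of quark lines in time $2^{n+o(n)}$ and memory $2^m\,\mathrm{poly}$;
- full gluon colour sums in time $12^{n+o(n)}$ and polynomial memory.

We have not treated massive quarks or resonances, for which the estimates of Section 2.2 would have to be changed. It also remains open whether the factor $2^m$ in memory can be removed at no cost in time.

## Appendix A: The remaining recursion relations

Let $\mathcal I_{r\varphi(k,l)}[h]$ be the moments of the spine current. Here $r$ counts its outgoing ends, and $h$ is evaluated at their total momentum. The count $\varphi$ includes leg $a$ if it is a fermion.

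For each outgoing leg $k$, the initial value is

$$\mathcal I_{0\varphi_a(k,*)}[h]=t_aw_a\,h(0).$$

For $1\le r\le n-1$,

$$\mathcal I_{r\varphi(k,l)}[h]=\sum\mathcal I_{r_1\varphi_1(k_1,l_1)}\otimes\mathcal J_{r_2\varphi_2(\Lambda_2,k_2,l_2)}\Big[h(P_1+P_2)\,R_{(k,l)}\big((p_a-P_1-P_2)^2\big)\,U(P_1,P_2)\Big].$$

The sum runs over $r_1+r_2=r$ with $r_2\ge1$, over $\varphi_1+\varphi_2=\varphi$, and over labels obeying Eq. (6). The output is

$$F=\sum\mathcal I_{r_1\varphi_1(k_1,l_1)}\otimes\mathcal J_{r_2\varphi_2(\Lambda_2,k_2,l_2)}\big[U_b(P_1,P_2)\big]\,t_b,$$

where now $r_1+r_2=n$, $r_2\ge1$, $\varphi_1+\varphi_2+\varphi_b=2m$ and $k_1=k_2$. The last condition is Eq. (6) at leg $b$. It selects the correct values of $k$ along the whole spine.

Each step raises the degree of $h$ by at most $2(D-1)+2=2D$. We keep the moments of $\mathcal J_r$ up to degree $2D(n+1-r)$, and those of $\mathcal I_r$ up to degree $2D(n-r)$.

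In Eq. (9) both $r_1$ and $r_2$ are below $r$. In the spine equation, $r_1<r$ and $r_2\le r$. The retained moments therefore form a closed system, which is solved in order of increasing $r$, with $\mathcal J_r$ before $\mathcal I_r$. No further truncation is involved.

## Appendix B: Counting terms and digits

There are $(2n-1)!!$ cubic trees with $n+2$ ends. Expanding Eqs. (1) and (2) in field components gives $2^{O(n)}$ terms per tree. Each term is a product of $O(n)$ constants, wave-function components and components of momentum sums. It is divided by $n-1$ integers, which are non-zero by Eqs. (4) and (5).

The sum of absolute values is therefore at most $2^C$, with $C$ polynomial in the input length. We choose $C$ so that this remains true when the modulus of every factor in the numerators is increased by one.

Changing the constants and wave functions by at most $\delta\le1$ then changes $\mathcal M$ by $O(n\delta\,2^C)$. Square roots in colour matrices or polarization vectors can thus be rounded to $N^{O(1)}$ binary places. The error is absorbed by a polynomial increase of $B$.

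The moment system has $O(n^4)$ labels, $O(n^2)$ values of $(r,\varphi)$, $O((nD)^4)$ monomials and a constant number of field components. Hence $Z=N^{O(1)}$. Its coefficients come from expanding polynomials of degree $O(nD)$ in eight variables. They can be computed in polynomial time and have $N^{O(1)}$ bits.

Multiply all coefficients and initial values by a common denominator of $N^{O(1)}$ bits. Every term of $F$ contains the same number of these factors. Thus $F$ changes by a known factor, and all the numbers become Gaussian integers.

Each unknown is a sum of at most $Z^{O(n)}$ products. Each product contains $O(n)$ factors, which are such integers, coordinates of an evaluation point, or oscillator operators of norm one. So every unknown has norm at most $2^{N^{O(1)}}$.

A vector in $\mathrm{Apply}$ arises by acting on a basis vector with $O(\log(m+2))$ unknowns, so its entries have $N^{O(1)}$ bits. The interpolation weights of Section 2.4 have denominators dividing $(n_g!)^\nu$. The outer sums have $2^{O(n)}$ terms and add only $O(n)$ bits.

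## Appendix C: The exchange inequality

The energies cancel in Eq. (3), so we must show that

$$u_{ij}u_{kl}\le\max(u_{ik}u_{jl},\ u_{il}u_{jk}).$$

By symmetry, assume $u_{ij}\ge u_{kl}$. Since $u_{ij}\le\max(u_{ik},u_{jk})$, we may also assume $u_{ik}\ge u_{ij}$, exchanging $i$ and $j$ if necessary.

If $u_{jl}\ge u_{kl}$, the first product on the right is large enough.

Otherwise $u_{jl}<u_{kl}\le u_{ij}$. Then $u_{ij}\le\max(u_{il},u_{jl})$ forces $u_{il}\ge u_{ij}$, and $u_{kl}\le\max(u_{jk},u_{jl})$ forces $u_{jk}\ge u_{kl}$. The second product is then large enough. The argument also covers coinciding indices.

## References

[1] F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759.

[2] F. Caravaglios and M. Moretti, Phys. Lett. B 358 (1995) 332.

[3] C. Duhr, S. Höche and F. Maltoni, hep-ph/0607057; T. Gleisberg and S. Höche, arXiv:0808.3674.

[4] P. D. Draggiotis, R. H. P. Kleiss and C. G. Papadopoulos, *Multi-jet production in hadron collisions*, hep-ph/0202201.

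[5] A. Björklund, T. Husfeldt, P. Kaski and M. Koivisto, *Fourier meets Möbius: fast subset convolution*, STOC 2007.

[6] M. Włodarczyk, *Clifford algebras meet tree decompositions*, arXiv:1609.07134.

[7] O. Bolinder, R. Frederix and M. Sjödahl, *All-gluon amplitudes with off-shell recursion in multiplet bases*, arXiv:2507.22636.

[8] R. Frederix, V. Hirschi and M. Sjödahl, *Exact color sums for multi-gluon amplitudes: direct, multiplet and symmetric-group Fourier methods*, arXiv:2609.39574.

[9] D. Lokshtanov and J. Nederlof, *Saving space by algebraization*, STOC 2010.

[10] A. Dress and W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992) 214.

[11] H. J. Ryser, *Combinatorial Mathematics*, MAA, 1963.

[12] J. Nederlof, *Fast polynomial-space algorithms using inclusion-exclusion*, Algorithmica 65 (2013) 868.

[13] S. Jukna and I. Sergeev, *Complexity of linear Boolean operators*, Found. Trends Theor. Comput. Sci. 9 (2013) 1; J. Alman, Y. Guan and A. Padaki, arXiv:2211.05217.

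[14] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[15] C. Brand, H. Dell and T. Husfeldt, arXiv:1804.09448; E. Eiben, T. Koana and M. Wahlström, arXiv:2304.02091.

[16] L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff, SIAM J. Comput. 12 (1983) 641.

[17] Y. Zhang, *Color sums, helicity, and the complexity of gluon and graviton tree amplitudes*, arXiv:2612.05160.

[18] A. A. Rosly and K. G. Selivanov, Phys. Lett. B 399 (1997) 135.
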